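\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\Ub}{\overline{U}}
\newcommand{\Wb}{\overline{W}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Div}{div}
\allowdisplaybreaks

\begin{document}

\title[Transonic shocks in an expanding nozzle]{Uniqueness of Transonic Shocks in an Expanding Nozzle: an Energy Proof and a Counterexample near the Exit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Steady Euler system; transonic shock; receiver pressure; uniqueness; non-uniqueness}
\subjclass[2020]{35A02, 35Q31, 35R35, 76H05, 76L05}

\begin{abstract}
We give a short proof of the uniqueness of transonic shocks for two-dimensional steady Euler flows in a nozzle with a small opening angle $\sigma$. The setting is that of Fang, Gao and Xiang, in which the subsonic flow is not assumed to be close to a constant state. The proof rests on Stokes' formula for the pressure and the flow angle, and on the balance of mass, momentum and energy. It covers all solutions of their class except those whose entire shock front lies within a distance $K\sqrt\sigma$ of the exit. This exception is absent from their statement, but it cannot be removed: for suitable fixed data and every small $\sigma$, we construct a second solution at a distance of order $\sqrt\sigma$ from the exit.
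\end{abstract}

\maketitle

\section{Introduction and main results}

This paper studies whether the receiver pressure determines the transonic shock in a slightly expanding two-dimensional nozzle. For radial flows it does, by the analysis of Courant-Friedrichs \cite{CF}. In almost flat nozzles, Fang-Xin \cite{FXin} constructed shock solutions and left their global uniqueness open in the expanding case. Fang-Gao-Xiang \cite[Theorem 1.6]{FGX} then stated that the solution is unique among all uniformly subsonic flows behind a strong shock.

We give an elementary proof of their theorem, with one correction. As printed, the theorem is false, because there may be a second shock very close to the exit (Theorem \ref{thm:counter}). We prove it for all other solutions (Theorem \ref{thm:unique}), and the width of the excluded layer has the optimal order.

\subsection{The shock problem with a prescribed receiver pressure}
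The nozzle is
\[
\{0<x_1<L,\ 0<x_2<1+x_1\tan\sigma\},
\]
with $\sigma>0$ small. The state of the gas is $U=(p,\theta,q,s)$, where $p$ is the pressure, $s$ is the entropy, and $(u,v)=q(\cos\theta,\sin\theta)$ is the velocity, with $|\theta|\le\pi/2$. The density $\rho$ is given by $p=A_0e^{s/c_v}\rho^\gamma$, where $\gamma>1$. Set
\[
M^2=\frac{\rho q^2}{\gamma p},\quad i=\frac{\gamma p}{(\gamma-1)\rho},\quad B=\frac{q^2}2+i,\quad z=\frac p{\rho u},\quad J=u+z.
\]
Let $\Ub_\pm=(\bar p_\pm,0,\bar q_\pm,\bar s_\pm)$ be constant states joined by a normal shock, with $\bar M_->1>\bar M_+$. Thus $\rho u$, $J$ and $B$ take the same values at both states. We prescribe
\[
U=\Ub_-+\sigma U_0(x_2)\ \text{ at the entrance},\qquad p=p_e:=\bar p_++\sigma P_e\ \text{ at the exit},
\]
and the slip condition on the walls. Here $P_e$ is a constant, and $U_0=(p_0,\theta_0,q_0,s_0)\in C^{2,\alpha}[0,1]$, $0<\alpha<1$, is compatible with the slip condition up to second order.

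In the Lagrangian coordinates $\xi=x_1$, $\dif\eta=\rho u\,\dif x_2-\rho v\,\dif x_1$, the nozzle is $\Omega=(0,L)\times(0,\eta_0)$, where $\eta_0=\bar\rho_-\bar q_-+O(\sigma)$ is the incoming mass flux. The steady Euler equations read
\begin{equation}\label{euler}
\partial_\xi\frac1{\rho u}=\partial_\eta\tan\theta,\quad
\partial_\xi J=\partial_\eta(p\tan\theta),\quad
\partial_\xi v=-\partial_\eta p,\quad \partial_\xi B=0 .
\end{equation}
The slip condition becomes $\theta=0$ on $\eta=0$ and $\theta=\sigma$ on $\eta=\eta_0$.

As in \cite{FGX,FXin}, we take the supersonic flow from the classical hyperbolic theory \cite{LiYu}. For small $\sigma$, the entrance and wall data determine a solution $U_-$ in all of $\overline\Omega$ with
\begin{equation}\label{super}
\|U_--\Ub_-\|_{C^2(\overline\Omega)}\le C\sigma ,
\end{equation}
and the flow ahead of any transonic shock is the restriction of $U_-$. What remains is the following problem.

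\medskip
\noindent\textbf{Problem (TS).} Find $\psi\in C^1[0,\eta_0]$ with $0<\psi<L$, and a subsonic solution $U$ of \eqref{euler} in $\Omega_+=\Omega\cap\{\xi>\psi(\eta)\}$, such that:
\begin{enumerate}
\item the slip condition holds on the walls, and $p=p_e$ on the exit $\Gamma_e=\{\xi=L\}$;
\item $U_-$ and $U$ satisfy the Rankine-Hugoniot conditions of \eqref{euler} on the front $\Gamma_s=\{\xi=\psi(\eta)\}$.
\end{enumerate}

\medskip
Solutions are classical: $U\in C(\overline{\Omega_+})\cap C^1(\Omega_+)$, and $p,\theta$ are $C^1$ up to the boundary except at the four corners. Nothing is assumed about the derivatives near the corners.

\subsection{Existence of a reference solution}
Write $[\bar p]=\bar p_+-\bar p_-$, and introduce the positive constants
\[
\beta=\frac{1-\bar M_+^2}{\bar\rho_+\bar q_+^2},\quad
\lambda=\beta+\frac1{\bar p_+}=\frac{\gamma-1}{\gamma\bar p_+}+\frac1{\bar\rho_+\bar q_+^2},\quad
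\nu=\frac{\gamma-1}{\gamma\bar p_+\bar q_+},\quad \kappa=\lambda[\bar p].
\]
Let $\bar z,\bar J,\bar B$ be the values of $z,J,B$ at $\Ub_+$, and put
\[
\Phi(U)=\rho u\big(\beta\bar z+\lambda(J-\bar J)-\nu(B-\bar B)\big),\qquad
\mathcal G=\int_0^1\nabla\Phi(\Ub_-)\cdot U_0\,\dif x_2 .
\]
The condition on the receiver pressure is $(1-\kappa)L+\mathcal G<\beta P_e<L+\mathcal G$, that is,
\begin{equation}\label{range}
0<\bar h<L,\qquad\text{where}\quad \kappa\bar h:=\beta P_e-(1-\kappa)L-\mathcal G .
\end{equation}
The number $\bar h$ is the distance from the shock to the exit that linearization predicts.

For $\Sigma\subset\partial\Omega_+$ and $d_x=\operatorname{dist}(x,\Sigma)$, let
\[
\|f\|_\Sigma=\sup|f|+\sup_x d_x^{1-\alpha}|\nabla f(x)|+\sup_{x\ne y}\min(d_x,d_y)\frac{|\nabla f(x)-\nabla f(y)|}{|x-y|^\alpha}.
\]
Let $\|U\|_*$ be the sum of these norms over the components of $U$, where $\Sigma$ consists of the four corners for $p,\theta$, and of the two walls for $q,s$.

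\begin{thm}\label{thm:exist}
Assume \eqref{range}. For small $\sigma$, Problem \textup{(TS)} has a solution $(U^\sharp,\psi^\sharp)$ with
\begin{equation}\label{est}
\|U^\sharp-\Ub_+\|_*+\|(\psi^\sharp)'\|_{C^{0,\alpha}}\le C_+\sigma ,
\end{equation}
where $C_+$ depends only on $\Ub_\pm,\gamma,L,U_0,P_e$ and $\alpha$.
\end{thm}

This is \cite[Theorem 1.3]{FGX}, which is attributed there to the method of \cite{FXin}. We obtain it in Section \ref{sec:exit} as a by-product of the counterexample, so that no result of \cite{FGX} is used.

\subsection{Uniqueness for Problem (TS)}
Let $\bar p_*<\bar p_+$ be the pressure at which the shock polar of $\Ub_-$ attains its largest deflection. Fix $\epsilon>0$. We call a solution \emph{admissible} if it satisfies the hypotheses of \cite[Theorem 1.6]{FGX}:
\begin{equation}\label{adm}
p\ge\bar p_*+\epsilon\ \text{ on }\Gamma_s,\qquad M^2\le1-\epsilon\ \text{ and }\ u>0\ \text{ in }\Omega_+ .
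\end{equation}
Decreasing $\epsilon$ enlarges this class, so we assume that $\Ub_+$ satisfies \eqref{adm} strictly.

\begin{thm}\label{thm:unique}
Assume \eqref{range}. There are $\hat\sigma,K>0$, depending only on $\Ub_\pm$, $\gamma$, $L$, $U_0$, $P_e$, $\alpha$ and $\epsilon$, with the following property. If $0<\sigma\le\hat\sigma$, then every admissible solution $(U,\psi)$ with
\begin{equation}\label{away}
\max_\eta\,(L-\psi(\eta))\ge K\sqrt\sigma
\end{equation}
coincides with $(U^\sharp,\psi^\sharp)$. In particular, it satisfies \eqref{est}.
\end{thm}

\begin{thm}\label{thm:counter}
For all $\Ub_\pm$ and $L$ there are a smooth $U_0$, compatible for every $\sigma$, and $c_1\in(0,L)$ with the following property. Fix any $P_e$ with $0<\bar h<c_1$. Then for all small $\sigma$, Problem \textup{(TS)} has an admissible solution with
\[
c\sqrt\sigma\le L-\psi\le C\sqrt\sigma,\qquad \max|\theta|\ge c\sqrt\sigma ,
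\]
where $c,C>0$ do not depend on $\sigma$. This solution violates \eqref{est} and differs from $(U^\sharp,\psi^\sharp)$.
\end{thm}

\begin{rem}
The statement in \cite{FGX} has no condition like \eqref{away}. Its a priori estimate \cite[Lemma 2.1]{FGX} uses barriers and elliptic estimates whose constants do not take the width of $\Omega_+$ into account. By Theorem \ref{thm:counter}, the right side of \eqref{away} cannot be replaced by $o(\sqrt\sigma)$. Also, \cite{FGX} lists only $\Ub_\pm,L,\epsilon$ as the parameters of $\hat\sigma$. Ours depends on the boundary data as well, as do the error terms in the proof given there.
\end{rem}

\begin{rem}
With the constants $\kappa_1,\kappa_2$ of \cite{FGX}, differentiation of $\Phi$ gives
\[
\mathcal G=\int_0^1\Big((1-\kappa)\frac{1-\bar M_-^2}{\bar\rho_-\bar q_-^2}\,p_0-\kappa_1(p_0+\bar\rho_-\bar q_-q_0)-\kappa_2s_0\Big)\dif x_2 .
\]
Hence \eqref{range} is the pressure condition of \cite{FGX}, with the mass flux replaced by its limit as $\sigma\to0$. The factor containing $1-\bar M_-^2$ is omitted in the introduction of \cite{FGX}, but appears in its Section 3.3. Our counterexample has $p_0=0$, so it applies to both versions.
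\end{rem}

The proof of Theorem \ref{thm:unique} has two ingredients. First, in a subsonic flow the Jacobian of $(p,\theta)$ controls $|\nabla p|^2+|\nabla\theta|^2$. Its integral reduces to an integral over the shock, where $p\,\dif\theta$ is an exact differential up to a small error. This gives $H^1$ bounds, both for one solution and for the difference of two. Second, the conservation laws give an exact formula for the position of the shock, whose error terms are controlled by $H^1$ norms. No barriers or H\"older estimates are needed for the unknown solution, and the Rankine-Hugoniot system is never linearized explicitly.

Several ideas come from earlier work. The elliptic system for $(p,\theta)$ and its Lagrangian form go back to Serre \cite{Serre} and Chen \cite{Chen}. Fang-Liu-Yuan \cite{FLY} combined maximum principles for this system with the shock polar to prove uniqueness for uniform incoming flows; see Fang-Xiang \cite{FXiang} for perturbed wedges. The class \eqref{adm}, and the plan of first estimating and then comparing solutions, are from \cite{FGX}. Our formula for the shock position is an exact form of the solvability condition of \cite{FXin}. Bounding a Dirichlet integral by a Jacobian is the classical device for quasiconformal maps \cite[Chapter 12]{GT}. In Section \ref{sec:exit} we fix the foot of the shock and let the exit pressure adjust, as in Li-Xin-Yin \cite{LXY}.

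For uniqueness and stability near radial shocks, see \cite{CuiYin,LXY,LXY13}. Global uniqueness for potential flows is treated in \cite{ChenYuan,HLY,LiuYuan}. Multiple shock solutions were found in \cite{EGM,FXin} for nozzles with both expanding and contracting parts. In Theorem \ref{thm:counter} the nozzle only expands, and the second solution is caused by the non-uniformity of the incoming flow.

\subsection{Plan of the paper}
Section \ref{sec:apriori} contains the a priori estimate, and Section \ref{sec:unique} completes the proof of Theorem \ref{thm:unique}. Section \ref{sec:exit} constructs the solutions of Theorems \ref{thm:exist} and \ref{thm:counter}. Throughout, $\sigma$ is small, and $c,C$ are positive constants that do not depend on $\sigma$, on $K$, or on the solution.

\section{Energy estimates for the flow behind the shock front}\label{sec:apriori}

\subsection{The elliptic system and the shock polar}
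Let $W=(p,\theta)^\top$ and $\Wb=(\bar p_+,0)^\top$. For $C^1$ flows, \eqref{euler} is equivalent to $\partial_\xi s=\partial_\xi B=0$ together with
\begin{equation}\label{system}
\partial_\eta W=A(U)\partial_\xi W,\qquad A=\begin{pmatrix}k&-b\\ a&k\end{pmatrix},
\end{equation}
where
\[
a=\frac{(1-M^2)\cos\theta}{\rho^2q^3},\qquad b=q\cos\theta,\qquad k=\frac{\sin\theta}{\rho q}.
\]
Since $B$ does not jump at the shock, $B=B(\eta)=\bar B+O(\sigma)$ is given by the entrance data, and
\begin{equation}\label{bern}
q^2=2B(\eta)-2i(p,s).
\end{equation}
If $\partial_\eta W=A\partial_\xi W+F$ with any matrix of the form \eqref{system}, then
\begin{equation}\label{jac}
\det\nabla W=a\,p_\xi^2+b\,\theta_\xi^2+F_2p_\xi-F_1\theta_\xi .
\end{equation}
If moreover $a,b\ge c$ and $|A|\le C$, it follows that
\begin{equation}\label{qc}
c|\nabla W|^2\le \det\nabla W+C|F|^2 .
\end{equation}

We recall the standard properties of the shock polar of a supersonic state $V=(p_-,\theta_-,q_-,s_-)$; see \cite[pp.~306--309, 347]{CF}. The polar has the form $\tan^2(\theta-\theta_-)=T(p,V)$ for $p_-\le p\le p_N$, where $T$ is smooth and
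\[
p_N=\frac{2\rho_-q_-^2-(\gamma-1)p_-}{\gamma+1}
\]
is the pressure behind the normal shock. If $p_*$ is the pressure of largest deflection, then $\partial_pT<0$ on $(p_*,p_N]$. The entropy behind the shock increases with $p$.

Define $\theta_\epsilon\in(0,\pi/2)$ by $\tan^2\theta_\epsilon=T(\bar p_*+\epsilon/2,\Ub_-)$. By the implicit function theorem, the branch $p>p_*$ of the Rankine-Hugoniot conditions is described, for $|\theta|\le\theta_\epsilon$ and $V$ near $\Ub_-$, by \eqref{bern} and three smooth functions:
\begin{equation}\label{RH}
p=P(\theta,V),\qquad s=S(\theta,V),\qquad \psi'=\Psi(\theta,V)=\frac{q\sin\theta-v_-}{p-p_-}.
\end{equation}
From now on $V(\eta)=U_-(\psi(\eta),\eta)$. By \eqref{super} and \eqref{adm}, an admissible solution satisfies $|\theta|\le\theta_\epsilon$ and \eqref{RH} on $\Gamma_s$. Hence $|\psi'|\le C$ and $|V-\Ub_-|+|V'|\le C\sigma$. The functions $P(\cdot,\Ub_-)$ and $S(\cdot,\Ub_-)$ are even, and $q$ and $p-p_-$ lie between positive constants on this branch. Therefore
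\begin{equation}\label{polar}
\begin{gathered}
|P-\bar p_+|+|S-\bar s_+|\le C(\theta^2+\sigma),\qquad |P_\theta|+|\Psi|\le C(|\theta|+\sigma),\\
\theta\Psi\ge c\theta^2-C\sigma^2 .
\end{gathered}
\end{equation}

Finally, put
\[
\ell(\eta)=L-\psi(\eta),\qquad h=\ell(\eta_0),\qquad R=(0,1)\times(0,\eta_0).
\]
We identify $\Omega_+$ with $R$ by $\xi=L-(1-t)\ell(\eta)$. The shock becomes $t=0$, the exit becomes $t=1$, and \eqref{system} becomes
\begin{equation}\label{systemR}
\partial_\eta W=\mathcal A\,\partial_tW\ \text{ in }R,\qquad \mathcal A=\ell^{-1}\big(A(U)+(1-t)\psi'I\big).
\end{equation}
The matrix $\mathcal A$ again has the form \eqref{system}. Norms on $\Gamma_s$ and $\Gamma_e$ are taken with respect to $\dif\eta$.

\subsection{A formula for the position of the shock}
Define the quadratic quantity
\[
Q=\frac12v^2+\frac12(u-\bar q_+)^2+\frac\gamma{\gamma-1}(u-\bar q_+)(z-\bar z).
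\]

\begin{lem}\label{lem:balance}
Let $|P_e|\le C$. Every admissible solution satisfies
\begin{equation}\label{balance}
\begin{split}
\kappa(\bar h-h)={}&\lambda h\int_0^1(p-\bar p_+)(t,\eta_0)\,\dif t-\lambda\int_{L-h}^L(p_--\bar p_-)(\xi,\eta_0)\,\dif\xi\\
&+\nu\cot\sigma\int_{\Gamma_e}Q\,\dif\eta+e_\sigma ,
\end{split}
\end{equation}
where $e_\sigma=O(\sigma)$ is the same number for all solutions with the same data.
\end{lem}

\begin{proof}
Step 1 of the next lemma, which uses only \eqref{adm}, shows that $\rho u>0$ on $\overline{\Omega_+}$. Since $B=\frac12(u^2+v^2)+\frac\gamma{\gamma-1}uz$ is quadratic in $(u,v,z)$, we have exactly
\[
\beta z=\beta\bar z+\lambda(J-\bar J)-\nu(B-\bar B)+\nu Q .
\]
Integrate this over $\Gamma_e$. The laws \eqref{euler} hold weakly across the shock. They show that $\int_{\Gamma_e}z\,\dif\eta=p_e(1+L\tan\sigma)$, that $\int B\,\dif\eta$ is conserved, and that $\int J\,\dif\eta$ increases by $\tan\sigma$ times the integral of the pressure over the upper wall. Thus
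\begin{align*}
\beta p_e(1+L\tan\sigma)={}&\int_0^1\Phi(\Ub_-+\sigma U_0)\,\dif x_2+\nu\int_{\Gamma_e}Q\,\dif\eta\\
&+\lambda\tan\sigma\Big(\int_0^Lp_-\,\dif\xi+\int_{L-h}^L(p-p_-)\,\dif\xi\Big)\Big|_{\eta=\eta_0}.
\end{align*}
The integrals $\int_0^1\Phi\,\dif x_2=\beta\bar p_++\sigma\mathcal G+O(\sigma^2)$ and $\int_0^Lp_-\,\dif\xi=\bar p_-L+O(\sigma)$ depend only on the data. Divide by $\tan\sigma$ and use $\lambda\bar p_--\beta\bar p_+=1-\kappa$.
\end{proof}

\subsection{The a priori estimate}

\begin{lem}\label{lem:apriori}
Assume \eqref{range}. If $K$ is large and $\sigma$ is small, then every admissible solution with \eqref{away} satisfies
\begin{gather}
|\theta|\le\theta_\epsilon,\qquad c\le p,\rho,q\le C,\label{bounds}\\
\ell\ge c,\qquad \|W-\Wb\|_{H^1(R)}+\|U-\Ub_+\|_{L^2(\Gamma_e)}\le C\sigma .\label{H1}
\end{gather}
\end{lem}

\begin{proof}
We proceed in four steps.

\emph{Step 1: Pointwise bounds.} By \eqref{jac} and \eqref{adm}, $\det\nabla W\ge0$ in $\Omega_+$, with equality only where $\nabla W=0$. Take a closed interval whose interior contains $p(\Gamma_s\cup\Gamma_e)$. Let $f\in C^1(\mathbb R)$ vanish on it, with $f'>0$ outside it. The form $f(p)\,\dif\theta$ vanishes near the corners and along $\partial\Omega_+$, so Stokes' formula gives
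\[
\int_{\Omega_+}f'(p)\det\nabla W=0 .
\]
Hence $\nabla f(p)=0$, and so $f(p)\equiv0$. Thus $p$ lies between its extreme values on $\Gamma_s\cup\Gamma_e$. The set $\theta(\Gamma_s)$ contains the wall values $0$ and $\sigma$, so the same argument with $f(\theta)\,\dif p$ shows that $\theta$ lies between its extreme values on $\Gamma_s$.

The normal shock has the largest pressure and entropy on the polar, and $s=s(\eta)$. Therefore, in $\Omega_+$,
\[
|\theta|\le\theta_\epsilon,\qquad \bar p_*\le p\le\bar p_++C\sigma,\qquad -C\le s\le\bar s_++C\sigma .
\]
As $i(p,s)$ increases in both variables, \eqref{bern} gives $\bar q_+^2-C\sigma\le q^2\le C$. This proves \eqref{bounds}. Together with $M^2\le1-\epsilon$, it shows that \eqref{qc} applies to \eqref{system}.

\emph{Step 2: The energy.} Let $N=\sigma+\|\theta\|_{L^2(\Gamma_s)}$. We claim that
\begin{equation}\label{energy}
E:=\int_{\Omega_+}|\nabla W|^2\,\dif\xi\,\dif\eta\le C\sigma N .
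\end{equation}
The form $(p-p_e)\,\dif\theta$ has differential $\dif p\wedge\dif\theta$, and it vanishes along the walls and the exit. Put $\Pi(\theta,V)=\int_0^\theta(P(\tau,V)-p_e)\,\dif\tau$. Along the shock,
\[
(p-p_e)\,\dif\theta=\dif\Pi-\Pi_V\cdot V'\,\dif\eta,\qquad |\Pi_V\cdot V'|\le C\sigma|\theta| .
\]
At the ends of the shock $\theta$ equals $0$ or $\sigma$, so $\Pi=O(\sigma^2)$ there. The integral of the form over the boundary is therefore $O(\sigma N)$.

To deal with the corners, let $E(r)$ be the energy outside the discs of radius $r$ about them. By \eqref{qc}, Stokes' formula, and the Cauchy-Schwarz inequality on the four arcs,
\[
E(r)\le C_1\sigma N+o(1)+C\big(-rE'(r)\big)^{1/2}\qquad(r\to0).
\]
Suppose that $C_1\sigma N<E\le\infty$. Then $E(r)^2\le-C'rE'(r)$ for some $C'$ and all small $r$, that is, $(1/E(r))'\ge1/(C'r)$. This is impossible, because $1/E(r)$ stays bounded as $r\to0$. So \eqref{energy} holds.

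\emph{Step 3: The width of $\Omega_+$ is almost constant.} Let $H=\max\ell$, so that $K\sqrt\sigma\le H\le L$. By the divergence theorem,
\[
\sigma h+\int_{\Gamma_s}\theta\psi'\,\dif\eta=\int_{\Omega_+}\partial_\eta\theta\le C(HE)^{1/2}.
\]
With \eqref{polar} and \eqref{energy}, this gives $N^2\le C\sigma^2+C(H\sigma N)^{1/2}$. Hence
\[
\osc\ell\le CN\le C\sigma+C(H\sigma)^{1/3}\le CK^{-2/3}H .
\]
For large $K$ we conclude that $H/2\le\ell\le H$.

\emph{Step 4: Conclusion.} Let $Y=\sigma+\|W-\Wb\|_{H^1(R)}$. By the trace theorem, $N\le CY$. We have $p=p_e$ on $t=1$ and $\theta=0$ on $\eta=0$. So Poincar\'e's inequality on $R$ and a change of variables give
\[
Y^2\le C\sigma^2+CE/H\le C\sigma Y/H,\qquad\text{that is,}\qquad Y\le C\sigma/H .
\]
By \eqref{bern}, \eqref{polar} and the trace theorem, $\|U-\Ub_+\|_{L^2(\Gamma_e)}\le CY$. Now \eqref{balance} yields
\[
|h-\bar h|\le C\big(hY+\sigma+Y^2/\sigma\big)\le C(\sigma+K^{-2}).
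\]
For large $K$ and small $\sigma$ it follows that $H\ge h\ge\bar h/2$. Hence $\ell\ge\bar h/4$ and $Y\le C\sigma$, which proves \eqref{H1}.
\end{proof}

\section{Uniqueness of the shock solution}\label{sec:unique}

We now prove Theorem \ref{thm:unique}. By \eqref{est}, the solution $(U^\sharp,\psi^\sharp)$ is admissible, and \eqref{balance} gives $h^\sharp=\bar h+O(\sigma)$. So Lemma \ref{lem:apriori} applies to it as well as to $(U,\psi)$. Transfer each solution to $R$ by its own change of variables, write $\delta f=f-f^\sharp$, and let
\[
D=|\delta h|+\|\delta W\|_{H^1(R)} .
\]
We shall show that $D\le C\sigma D$.

\subsection{Comparison of the subsonic flows}
By \eqref{super} and \eqref{RH},
\begin{equation}\label{dpsi}
|\delta\psi'|+|\delta s|\le C|\delta\theta(0,\eta)|+C\sigma|\delta\psi| .
\end{equation}
Integration from $\eta_0$ gives $\|\delta\psi\|_\infty\le CD$. Put
\[
\omega=|\delta W(t,\eta)|+|\delta\theta(0,\eta)|+\|\delta\psi\|_\infty,\qquad
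m=\big(\sigma+|\theta|+|\nabla W^\sharp|\big)\,\omega .
\]
The space $H^1(R)$ embeds in $L^n(R)$ and $L^n(\partial R)$ for every $n<\infty$, so $\|\omega\|_{L^n(R)}\le C_nD$. The first factor of $m$ is $O(\sigma)$ in $L^{2+\alpha}(R)$, by \eqref{H1}, \eqref{est} and $(2+\alpha)(1-\alpha)<2$. H\"older's inequality gives
\begin{equation}\label{m}
\|m\|_{L^2(R)}\le C\sigma D .
\end{equation}
By \eqref{bern}, \eqref{dpsi} and Lemma \ref{lem:apriori}, we have $|\delta\mathcal A|\le C\omega$. Subtracting the two systems \eqref{systemR} gives $\partial_\eta\delta W=\mathcal A\,\partial_t\delta W+(\delta\mathcal A)\,\partial_tW^\sharp$. Hence, by \eqref{qc},
\begin{equation}\label{denergy}
c\int_R|\nabla\delta W|^2\le\int_R\dif\delta p\wedge\dif\delta\theta+C\int_Rm^2 .
\end{equation}

By \eqref{bounds}, the function $P=P(\theta(t,\eta),V(\eta))$ is defined on all of $R$. Since $|\delta V|+|\delta V'|\le C\sigma\omega$, the chain rule and \eqref{polar} give
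\[
|\delta P|\le Cm,\qquad
|\dif\delta P-P_\theta\,\dif\delta\theta|=\big|\delta(P_\theta)\,\dif\theta^\sharp+\delta(P_V\cdot V')\,\dif\eta\big|\le Cm .
\]
The function $\delta p-(1-t)\delta P$ vanishes on $t=0$ and $t=1$, and $\delta\theta$ vanishes on the other two sides of $R$. Both are in $H^1(R)$, so their Jacobian has integral zero, by Stokes' formula and density. Using also $\dif\delta\theta\wedge\dif\delta\theta=0$, we obtain
\begin{align*}
\int_R\dif\delta p\wedge\dif\delta\theta
&=\int_R\big((1-t)(\dif\delta P-P_\theta\,\dif\delta\theta)-\delta P\,\dif t\big)\wedge\dif\delta\theta\\
&\le C\int_Rm\,|\nabla\delta W| .
\end{align*}
With \eqref{m}, \eqref{denergy} and Poincar\'e's inequality, this gives
\begin{equation}\label{dW}
\|\delta W\|_{H^1(R)}\le C\sigma D .
\end{equation}

\subsection{Comparison of the shock positions}
By \eqref{dW}, \eqref{dpsi} and \eqref{bern}, we have $\|\delta U\|_{L^2(\Gamma_e)}\le C\sigma D$. Since
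\[
|\delta Q|\le C\big(|U-\Ub_+|+|U^\sharp-\Ub_+|\big)|\delta U| ,
\]
it follows from \eqref{H1} that $\|\delta Q\|_{L^1(\Gamma_e)}\le C\sigma^2D$. Subtract the two identities \eqref{balance}. The terms $\kappa\bar h$ and $e_\sigma$ cancel, and we are left with
\[
\kappa|\delta h|\le C\sigma|\delta h|+C\|\delta p\|_{L^1(\partial R)}+C\sigma^{-1}\|\delta Q\|_{L^1(\Gamma_e)}\le C\sigma D .
\]
Adding \eqref{dW} gives $D\le C\sigma D$, so $D=0$ for small $\sigma$. Then $W=W^\sharp$ and $\psi=\psi^\sharp$, and \eqref{dpsi} and \eqref{bern} give $s=s^\sharp$ and $q=q^\sharp$. Theorem \ref{thm:unique} is proved. \qed

\section{Shock solutions near the exit}\label{sec:exit}

In this section we prescribe $h$ and treat $P_e$ as an unknown. Constants are independent of $h$ unless stated otherwise. Let $r=2/(1-\alpha)$, so that $W^{1,r}(R)\subset C^{0,\alpha}(\overline R)$, and write $\|\cdot\|_r$ for the norm of $L^r(R)$.

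Let $X$ be the space of pairs $W=(p,\theta)\in W^{1,r}(R)$ such that $\theta=0$ on $\eta=0$ and $p$ is constant on $t=1$. We give it the norm
\[
\|W\|_X=\|\nabla_hW\|_r+h^{-1}|p(1,\cdot)|,\qquad \nabla_h=(h^{-1}\partial_t,\partial_\eta).
\]
For $0<h\le L$, we have $\|W\|_{C^{0,\alpha}(\overline R)}\le C\|W\|_X$. Let $\bar A=A(\Ub_+)$. Its diagonal vanishes, and its entries $\bar a,\bar b$ are positive.

\subsection{Solutions with a prescribed shock position}

\begin{lem}\label{lem:linear}
Let $0<h\le L$, $F\in L^r(R)^2$, $G\in W^{1,r}(R)$ and $\vartheta\in\mathbb R$. There is a unique $W\in X$ with
\[
\partial_\eta W-h^{-1}\bar A\,\partial_tW=F,\qquad p=G\ \text{ on }t=0,\qquad\theta=\vartheta\ \text{ on }\eta=\eta_0 .
\]
It satisfies $\|W\|_X\le C\big(\|F\|_r+\|\nabla_hG\|_r+h^{-1}\|G\|_r+|\vartheta|\big)$.
\end{lem}

\begin{proof}
Let $p_1$ be the unknown value of $p$ on $t=1$. Subtracting $((1-t)G+tp_1,\ \vartheta\eta/\eta_0)$ makes the boundary conditions homogeneous. The second component of the new right side $\widetilde F$ must then have mean zero. This determines $p_1$, and bounds $h^{-1}|p_1|+\|\widetilde F\|_r$ as required.

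Extend the new unknowns periodically, with $p$ odd in $t$ and even in $\eta$, and $\theta$ even in $t$ and odd in $\eta$. For $x=ht/\sqrt{\bar a\bar b}$ and $f=\sqrt{\bar a}\,p+\mathrm i\sqrt{\bar b}\,\theta$, the system becomes
\[
(\partial_x+\mathrm i\partial_\eta)f=-\sqrt{\bar b}\,\widetilde F_2+\mathrm i\sqrt{\bar a}\,\widetilde F_1
\]
on a torus. The right side has mean zero, so Fourier series give a unique solution with the required symmetries. The Calder\'on-Zygmund inequality states that $\|\nabla f\|_{L^r}\le C_r\|(\partial_x+\mathrm i\partial_\eta)f\|_{L^r}$ for $f\in C_c^\infty(\mathbb R^2)$. Apply it to $\chi(\cdot/n)f$, where $\chi$ is a cutoff function and $f$ is smooth and periodic, and let $n\to\infty$. This gives the same inequality on every torus, with the same constant. The lemma follows by density.
\end{proof}

\begin{lem}\label{lem:family}
Fix $h_1\in(0,L)$. There is $K_0$ such that, for small $\sigma$ and $K_0\sqrt\sigma\le h\le h_1$, Problem \textup{(TS)} has an admissible solution with $\psi(\eta_0)=L-h$ for some $P_e=P_e(h)$. The function $P_e(h)$ is continuous, and
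\begin{equation}\label{family}
\|W-\Wb\|_X\le C\sigma/h,\qquad h/2\le\ell\le2h .
\end{equation}
If $\Lambda(h)$ denotes the value of $\bar h$ that corresponds to $P_e(h)$, then
\begin{equation}\label{Lambda}
\Lambda(h)=h+\frac\nu{2\kappa\sigma}\int_{\Gamma_e}v^2\,\dif\eta+O(\sigma)=h+O(\sigma/h^2).
\end{equation}
\end{lem}

\begin{proof}
\emph{Step 1: A contraction.} Let $\zeta>0$ be small and $K_0=1/\zeta$, so that $\sigma\le\zeta^2h^2$. Given $W$ in the ball $\|W-\Wb\|_X\le\zeta h$, solve
\[
\psi'=\Psi\big(\theta(0,\eta),U_-(\psi,\eta)\big),\qquad\psi(\eta_0)=L-h .
\]
By \eqref{polar}, $|\psi'|\le C\zeta h$. Hence $|\ell/h-1|\le C\zeta$ and $0<\psi<L$. Define $s=S(\theta(0,\eta),V)$, then $q$ by \eqref{bern}, and $\mathcal A$ by \eqref{systemR}. Let $\mathcal TW-\Wb$ be the solution in Lemma \ref{lem:linear} for
\[
F=(h\mathcal A-\bar A)\,h^{-1}\partial_tW,\qquad G=P(\theta,V)-\bar p_+,\qquad\vartheta=\sigma .
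\]
In the ball we have $|h\mathcal A-\bar A|\le C\zeta$ and $|P_\theta|\le C\zeta h$.

Let $\delta$ now denote the difference between two points of the ball, and let $d=\|\delta W\|_X$. As in \eqref{dpsi},
\[
|\delta U|+|\delta\psi|+|\delta\psi'|\le Cd,\qquad |\delta V|+|\delta V'|\le C\sigma d,\qquad|\delta(h\mathcal A)|\le Cd/h .
\]
Since $\nabla_hG=P_\theta\nabla_h\theta+(0,P_V\cdot V')$, it follows that
\[
\|\delta F\|_r\le C\zeta d,\qquad \|\delta G\|_r+\|\nabla_h\delta G\|_r\le C(\zeta h+\sigma)d\le C\zeta hd .
\]
So $\mathcal T$ has Lipschitz constant at most $C\zeta\le1/2$. At $W=\Wb$ we have $F=0$ and $|G|+|\nabla_hG|\le C\sigma$. Hence $\|\mathcal T\Wb-\Wb\|_X\le C\sigma/h\le\zeta h/4$.

Thus $\mathcal T$ has a fixed point in the interior of the ball. It satisfies \eqref{RH}, \eqref{systemR} and \eqref{family}, and it depends continuously on $h$ because $\mathcal T$ does. Define $P_e(h)$ by $p(1,\cdot)=\bar p_++\sigma P_e(h)$. By \eqref{family}, $|P_e(h)|\le C$ and $|U-\Ub_+|\le C\sqrt\sigma$. In particular, \eqref{adm} holds.

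\emph{Step 2: Regularity.} In this step constants may depend on a lower bound for $h$. We know that $W\in W^{1,r}(\Omega_+)$, $U\in C^{0,\alpha}$ and $\psi\in C^{1,\alpha}$. Let $Z=p-P(\theta,U_-(\xi,\eta))$. In each of the pairs $(p,\theta)$, $(\theta,p)$ and $(Z,\theta)$, the system \eqref{system} expresses the gradient of the second function through that of the first. Taking the curl, we see that the first function $w$ is a weak solution of
\[
\Div(\mathbf a\nabla w+\mathbf f)=0 ,
\]
where $\mathbf a\in C^{0,\alpha}$ is uniformly close to a constant positive matrix and $\|\mathbf f\|_{C^{0,\alpha}}\le C\sigma$. Such a solution is $C^{1,\alpha}$ in the interior and up to any $C^{1,\alpha}$ boundary arc on which it is constant. Locally, $\|\nabla w\|_{C^{0,\alpha}}\le C(\osc w+\|\mathbf f\|_{C^{0,\alpha}})$; see \cite[Section 8.11]{GT}. Now $p$ is constant on the exit, $\theta$ on each wall, and $Z$ on the shock. So $W$ is $C^{1,\alpha}$ away from the corners. By \eqref{RH} and \eqref{bern}, $s$ and $q$ are $C^{1,\alpha}$ away from the walls. The solution is therefore classical.

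\emph{Step 3: The receiver pressure.} Since $\theta^2\le C\sigma^2/h^2\le C\sigma$, it follows from \eqref{polar} and \eqref{bern} that $u-\bar q_+$ and $z-\bar z$ are $O(\sigma)$ on $\Gamma_e$. Hence $Q=v^2/2+O(\sigma^2)$ there. Also $h|p-\bar p_+|\le C\sigma$ in $R$. So \eqref{balance} gives \eqref{Lambda}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
Take $h_1=(L+\bar h)/2$. On $[\bar h/2,h_1]$ we have $\Lambda(h)=h+O(\sigma)$, so $\Lambda(h)=\bar h$ for some $h$ in this interval. By \eqref{family} and \eqref{RH}, $W-\Wb$ and $\psi'$ are $O(\sigma)$ in $C^{0,\alpha}$. Consider a point at distance $d$ from the corners. The disc of radius $cd$ about it meets at most one side of $\Omega_+$, and $p,\theta,Z$ have oscillation at most $C\sigma d^\alpha$ there. After scaling, the local estimate of Step 2 gives $|\nabla W|\le C\sigma d^{\alpha-1}$ and $[\nabla W]_\alpha\le C\sigma d^{-1}$ on a smaller disc. This is \eqref{est} for $p$ and $\theta$. The bounds for $s$ and $q$ follow from \eqref{RH} and \eqref{bern}.
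\end{proof}

\subsection{A second solution}
By \eqref{Lambda}, the transverse kinetic energy at the exit raises the receiver pressure. For a non-uniform incoming flow we show that this term has the exact order $\sigma/h^2$, so that $\Lambda$ is not monotone.

\begin{proof}[Proof of Theorem \ref{thm:counter}]
\emph{Step 1: The data.} Let $p_0=s_0=0$. Let $\theta_0$ be smooth, equal to $0$ near $x_2=0$ and to $1$ near $x_2=1$. Let $q_0=n\chi$, where $0\ne\chi\in C_c^\infty(0,1)$ has mean zero and $n$ is a constant. Then $\mathcal G=0$. Near each wall the entrance state is constant and tangent to the wall, so all compatibility conditions hold.

By \eqref{super}, the pair $W_-=(p_-,\theta_-)$ solves the hyperbolic system $\partial_\eta W_-=A(\Ub_-)\partial_\xi W_-+O(\sigma^2)$. Integration along its characteristics gives
\[
|p_--\bar p_-|+|\theta_-|\le C_0\sigma+O(\sigma^2),
\]
with $C_0$ independent of $n$. On the streamline that enters at height $x_2$, we have $s_-=\bar s_-$ and, by Bernoulli's law,
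\[
q_-=\bar q_-+\sigma n\chi(x_2)-\frac{p_--\bar p_-}{\bar\rho_-\bar q_-}+O(\sigma^2).
\]
Moreover, $\partial_{q_-}P(0,\Ub_-)=\partial_{q_-}p_N>0$. We can therefore fix $n$ so large that, for small $\sigma$, the function $g(\eta)=P(0,U_-(L,\eta))$ satisfies $\osc g\ge\sigma$. Also $|g'|\le C\sigma$. So for any constant $p_e$ there is an interval of length $c$ on which $|p_e-g|\ge\sigma/4$. Consequently,
\begin{equation}\label{primitive}
\|g_1\|_{L^2(0,\eta_0)}\ge c\sigma,\qquad\text{where}\quad g_1(\eta)=\int_0^\eta(p_e-g).
\end{equation}

\emph{Step 2: A lower bound for the flow angle.} Take the solutions of Lemma \ref{lem:family} with $h_1=L/2$, and put $\mu=\sigma/h^2$. By \eqref{family} and \eqref{polar}, $|\theta|+|\psi'|\le C\sigma/h$. Hence
\[
|h\mathcal A-\bar A|\le C\mu,\qquad\|F\|_r\le C\mu\sigma/h,\qquad|p(0,\eta)-g(\eta)|\le C\sigma(h+\mu).
\]
Integrating $\partial_\eta\theta=\bar ah^{-1}\partial_tp+F_2$ over $(0,1)\times(0,\eta)$, we find
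\[
\int_0^1\theta(t,\eta)\,\dif t=\frac{\bar a}h\,g_1(\eta)+O\Big(\frac\sigma h(h+\mu)\Big).
\]
In $L^2(0,\eta_0)$, the left side differs from $\theta(1,\cdot)$ by at most $\|\partial_t\theta\|_{L^2(R)}\le C\sigma$. So \eqref{primitive} gives $\|\theta\|_{L^2(\Gamma_e)}\ge c\sigma/h$ whenever $h+\mu\le c_0$, for some $c_0>0$. In this range, \eqref{Lambda} yields
\[
\Lambda(h)\ge c\mu-C\sigma .
\]

\emph{Step 3: Conclusion.} Fix $K_1\ge K_0$ with $K_1^{-2}\le c_0/2$. By Step 2 and \eqref{Lambda}, there is $c_1\in(0,L)$ such that, for all small $\sigma$,
\[
\Lambda(K_1\sqrt\sigma)\ge c_1,\qquad\Lambda(\sigma^{1/3})\le C\sigma^{1/3}.
\]
Now fix $P_e$ with $0<\bar h<c_1$. For small $\sigma$, continuity gives $h\in(K_1\sqrt\sigma,\sigma^{1/3})$ with $\Lambda(h)=\bar h$, that is, $P_e(h)=P_e$. For this solution, \eqref{Lambda} gives
\[
\frac{\bar h}2\le\frac\nu{2\kappa\sigma}\int_{\Gamma_e}v^2\,\dif\eta\le\frac{C\sigma}{h^2}.
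\]
Hence $\max|\theta|\ge c\sqrt\sigma$ and $K_1\sqrt\sigma\le h\le C\sqrt\sigma$. Since $h/2\le\ell\le2h$, the theorem follows.
\end{proof}

\end{document}
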